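\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\newcommand{\br}{{\bm r}}
\newcommand{\bk}{{\bm k}}
\newcommand{\bv}{{\bm v}}
\newcommand{\ba}{{\bm a}}
\newcommand{\bb}{{\bm b}}
\newcommand{\bp}{{\bm p}}
\newcommand{\by}{{\bm y}}
\newcommand{\bX}{{\bm X}}
\newcommand{\cR}{{\bm{\mathcal R}}}
\newcommand{\sn}{{\mathsf n}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Exact quantization of two-dimensional soliton pumping in incommensurate lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the adiabatic transport of an attractive Bose-Einstein condensate in a continuous two-dimensional lattice with any number of incommensurate spatial and temporal periods. We prove that a soliton which keeps a finite stability margin locks to two integer combinations of the lattice phases. These integers range over a finite set and fix the mean velocity exactly. The center of mass obeys this law over times as long as any fixed power of the cycle duration. The proof needs no separability, weak nonlinearity, gap of the linear spectrum, or Diophantine condition. We verify the stability condition in two regimes. Close to collapse, solitons follow the minima of the potential. At small norms, in nearly commensurate cosine lattices of any depth, they follow the moir\'e pattern, and every set of integers allowed for four standing waves occurs. In an eightfold quasicrystal a stably pumped soliton cannot have the velocity of filled linear bands, unless the lattice moves rigidly.
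\end{abstract}

\maketitle

A slow cyclic deformation of a lattice displaces a filled band by a whole number of periods~\cite{Thouless}. This effect, the Thouless pump, has been observed with fermionic~\cite{Nakajima} and bosonic~\cite{Lohse} atoms and with light~\cite{Kraus}, also in two-dimensional (2D) geometries~\cite{Lohse2,Wang}. The same platforms allow one to abandon two assumptions of the original theory, linearity and periodicity.

Each extension has been explored separately. In periodic nonlinear systems the transport is carried by solitons, with integer~\cite{JMR} or fractional~\cite{Fractional} displacements. These have been related to linear Chern numbers and Wannier centers~\cite{JuRe,Fu1D,Mostaan}, although exceptions are known~\cite{Tao}, and to invariants of self-consistent bands~\cite{Wu,Zak}. In linear quasiperiodic systems the pumped current is set by the integer labels of a spectral gap~\cite{Marra,Koshino,XuYao}. In twisted bilayers it follows the moir\'e pattern~\cite{Fujimoto,Zhang}.

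Much less is known when both assumptions are dropped. For a 2D condensate in a separable lattice of spatial period $\pi$, Fu \emph{et al.}~\cite{Fu2D} obtained the estimate $\pi\sum_\nu\rho_\nu{\bm C}_\nu$ for the one-cycle displacement, where $\rho_\nu$ are the band populations and ${\bm C}_\nu$ the Chern vectors. They left incommensurate periods as an open problem. Since then, 2D quadratic solitons in spatially periodic lattices have been simulated for rational approximants to an irrational ratio of driving periods~\cite{YKK}. Simulations of 1D quasiperiodic lattices have shown quasi-quantized pumping and non-quantized drift, and were interpreted as a loss of strict quantization~\cite{HZL}. The adiabatic theorems of Refs.~\cite{Gang,Bachmann} concern ground states in traps, with a small norm or repulsive interactions, on a bounded interval of slow time.

In this Letter we show that exact quantization survives without any periodicity, and that it follows from the stability of the soliton alone. First, we determine the possible drift velocities for an arbitrary smooth quasiperiodic lattice. Second, we show that the time-dependent solution follows this drift over very many cycles. Third, we construct the required solitons in ordinary cosine lattices. The results are stated as (I)--(IV) below and proved in the Supplemental Material. The underlying geometry is related to that of open orbits on Fermi surfaces~\cite{Novikov} and of continuous atomic surfaces in quasicrystals~\cite{FHS,Levitov}. Velocity plateaus are also known for classical chains between incommensurate sliders~\cite{Vanossi}.

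The condensate obeys the dimensionless Gross-Pitaevskii equation (GPE)
\begin{equation}
\label{GPE}
i\partial_t\Psi=H_\theta\Psi-|\Psi|^2\Psi,\qquad
H_\theta=-\tfrac12\nabla^2+U(K\br+\theta),\qquad
\theta=\theta_0-\omega s .
\end{equation}
Here $U$ is a smooth real function of $m\ge2$ phases, $2\pi$-periodic in each. The $m\times2$ matrix $K$ has rank two, and its rows $\bk_j$ are the wave vectors of the sublattices. A vanishing row describes a purely temporal modulation. No arithmetic condition is imposed on $K$ or on $\omega\in\R^m$. The drive starts smoothly from rest: $s=\sigma(\epsilon t)$, where $\epsilon\ll1$ and $\sigma$ is smooth and nondecreasing, with $\sigma(\tau)=0$ for $\tau\le0$ and $\sigma'(\tau)=1$ for $\tau\ge1$. The norm is $N=\int|\Psi|^2d\br$, and the center of mass (c.m.) is $\cR(t)=N^{-1}\int\br|\Psi|^2d\br$.

An instantaneous soliton is a real solution $\psi\in H^2(\R^2)$ of $H_\theta\psi-\psi^3=\mu\psi$ with norm $N$. We denote its c.m. by $\bX$ and define its stability margin
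\begin{equation}
\label{margin}
g=\min_\pm\ \inf_{u\perp\psi,\ \|u\|=1}\langle u,L_\pm u\rangle,\qquad
L_-=H_\theta-\mu-\psi^2,\qquad L_+=L_--2\psi^2 ,
\end{equation}
where $\|\cdot\|$ is the $L^2$ norm. Thus $g>0$ means that $\psi$ is, up to its phase, a nondegenerate local minimum of the energy at fixed $N$. A continuous branch of solitons, defined for all $s\ge0$, is called \emph{pumpable} if $g\ge\gamma$ along it for some $\gamma>0$. The branch is not assumed to return to its initial shape.

(I) \emph{For every pumpable branch there is an integer $2\times m$ matrix $\sn$, with $\det(\sn K)\neq0$, such that}
\begin{equation}
\label{main}
\bX(s)=\bv s+{\bm\zeta}(s),\qquad \bv=(\sn K)^{-1}\sn\,\omega ,
\end{equation}
\emph{where ${\bm\zeta}$ is smooth and quasiperiodic, hence bounded. The entries of $\sn$ can be bounded by a constant that depends only on $U$, $K$, $N$ and $\gamma$. The velocity $\bv$ is unchanged by sufficiently small variations of $U$ and $N$. For almost every $\omega$, the soliton can be continued to all $\theta$ with $g\ge\gamma$, and the same $\sn$ then describes every other drive.}

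(II) \emph{Let $\Psi(\br,0)$ be the initial soliton of a pumpable branch. For each integer $M\ge1$ there are $C_M,\epsilon_M>0$ such that, for $\epsilon<\epsilon_M$ and $0\le t\le\epsilon^{-M}$, the solution of Eq.~(\ref{GPE}) does not collapse, stays within $C_M\epsilon$ of the instantaneous soliton in $H^2$ up to a phase, and satisfies}
\begin{equation}
\label{dyn}
|\cR(t)-\bv s-{\bm\zeta}(s)|\le C_M\epsilon^2 .
\end{equation}

We call $\sn$ the label of the branch; only its row space matters. Equation~(\ref{main}) says that the two phases $\sn(K\bX+\theta)$ seen by the soliton stay bounded. The mechanism is as follows. Stability confines the soliton shapes to a compact set, and it makes each shape a locally unique function of the phases. Together these properties force the shapes to fill a torus, and the winding of this torus around the phases supplies the integers.

Several consequences follow. First, for a given margin only finitely many velocities are possible, and the c.m. velocity averaged over the interval in (II) equals $\epsilon\bv+O(\epsilon^M)$. The displacement in a single cycle generally fluctuates, because of ${\bm\zeta}$, but the fluctuations do not accumulate. The proofs also hold in 1D, with a one-row label. Thus, in the adiabatic limit, a lasting drift at any other velocity requires the failure of the stability condition.

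Second, consider the commensurate lattices of Ref.~\cite{Fu2D}, with a cycle of length $T$ in $s$. At a given $\theta$, solitons with $g\ge\gamma$ centered in one cell form a compact set of isolated points (Sec.~S1), so they are finite in number. A pumpable soliton therefore recurs after some number $q$ of cycles, shifted by a lattice vector $\pi{\bm l}$. Suppose that its overlap $\int\bar\varphi_{\nu\bk}\psi\,d\br$ with the Bloch functions of a band $\nu$ vanishes for no $\bk$ and $s$. Making this overlap positive fixes a continuous gauge, in which $q$ cycles multiply $\varphi_{\nu\bk}$ by $e^{-i\pi\bk\cdot{\bm l}}$. The winding of this factor gives ${\bm l}=q{\bm C}_\nu$, that is, $\bv T=\pi{\bm C}_\nu$. Under this condition the Wannier picture~\cite{JuRe,Fu1D,Mostaan} is exact, whatever the populations of the other bands.

Third, in a quasicrystal the agreement with linear transport can be impossible. Take the eightfold geometry $\bk_j=(\cos\frac{\pi j}4,\sin\frac{\pi j}4)$, $j=0,\dots,3$, and let $K^\star$ be obtained from $K$ by $\sqrt2\to-\sqrt2$. The ranges of $K$ and $K^\star$ are orthogonal, so each drive splits as $\omega=K\ba+K^\star{\bm c}$ into a rigid translation and a phason part. The eightfold rotation turns $\ba$ by $\pi/4$ and ${\bm c}$ by $5\pi/4$. These representations are inequivalent. Hence any velocity that is linear in $\omega$, respects the symmetry and reproduces rigid translations equals $\ba$. This applies to filled bands of a symmetric lattice and to any weighted average of them. For a soliton, Eq.~(\ref{main}) gives instead
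\begin{equation}
\label{eight}
\bv=\ba+(\sn K)^{-1}(\sn K^\star)\,{\bm c}.
\end{equation}
The number $\det(\sn K^\star)$ is the conjugate of $\det(\sn K)\ne0$ in $\mathbb Q(\sqrt2)$, so it is nonzero, and $\bv\ne\ba$ whenever ${\bm c}\neq0$. In particular, a pure phason drive leaves filled bands at rest, while a soliton must either drift or lose its stability margin. This is a counterpart of the obstruction to continuous phason motion of atoms~\cite{FHS,Levitov}.

We now show that pumpable branches exist, starting from strong nonlinearity. Let $Q$ be the positive radial solution of $-\frac12\nabla^2Q+Q=Q^3$, and let $N_T=\|Q\|^2\approx5.85$ be the Townes norm.

(III) \emph{Suppose that the potential has a local minimum $\br_0(s)$, continuous in $s\ge0$, whose Hessian is bounded below by a positive constant. Then for all $N<N_T$ close enough to $N_T$ there is a pumpable branch with $|\bX(s)-\br_0(s)|\le C\sqrt{N_T-N}$.}

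As an illustration, take the potential $V^x+V^y$ with
\begin{equation}
\label{potential}
V^\xi=-\mathfrak V_\xi\left[\cos^2\xi+\mathfrak v_\xi\cos^2(\beta\xi-\pi s/T_\xi)\right],\qquad \xi=x,y ,
\end{equation}
and positive amplitudes. For $\beta=2$ this is the lattice of Ref.~\cite{Fu2D}, but now both $\beta$ and $T_x/T_y$ may be irrational. Let $\beta\ge1$ and $\beta\mathfrak v_\xi>1$, and put $\phi_1=2\xi$, $\phi_2=2\beta\xi-2\pi s/T_\xi$. The critical points satisfy $\sin\phi_1+\beta\mathfrak v_\xi\sin\phi_2=0$, so $|\phi_2|$ cannot reach $\pi/2$. For $|\phi_2|<\pi/2$ their curvature is a positive multiple of
\[
\cos\phi_1+\beta(\beta^2\mathfrak v_\xi^2-\sin^2\phi_1)^{1/2},
\]
which is positive for all $\phi_1$. These minima therefore persist, and (III) gives
\begin{equation}
\label{strong}
\bv=\frac{\pi}{\beta}\left(\frac1{T_x},\frac1{T_y}\right)
\end{equation}
at any lattice depth. For $\beta=2$ and $T_x=T_y$ or $T_x=2T_y$, the mean displacements per cycle are exactly $(\pi/2,\pi/2)$ or $(\pi/2,\pi)$. These are the values found numerically for large amplitudes in Ref.~\cite{Fu2D}.

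At small norms the soliton can lock to a beat of the sublattices. Consider four standing waves, $U(\phi)=-\sum_{j=1}^4a_j\cos\phi_j$, with arbitrary depths $a_j>0$. Let $K(\kappa)$ depend smoothly on a detuning $\kappa$ and be commensurate at $\kappa=0$. This means that the integer relations $\sum_jn_j\bk_j(0)=0$ form a lattice of rank two. Let the rows of $\sn$ be a basis of this lattice.

(IV) \emph{If $\det[\sn K'(0)]\neq0$, there is $N_0>0$ such that, for each $0<N<N_0$ and all sufficiently small $\kappa\neq0$, every drive has a pumpable branch with the label $\sn$.}

This is a converse to (I). Given any integer $2\times4$ matrix $\sn$ of rank two, let the columns of $K(0)$ span its kernel and put $K'(0)=\sn^T$. Then (IV) realizes that label, so no further general restriction on the labels exists for $m=4$.

In the lattice (\ref{potential}), with $\beta$ close to but different from a fraction $p/q$, the locked phase is $q\phi_2-p\phi_1$ and
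\begin{equation}
\label{weak}
\bv=\frac{\pi}{\beta-p/q}\left(\frac1{T_x},\frac1{T_y}\right).
\end{equation}
For the parameters of Ref.~\cite{Fu2D} the lowest band at $\beta=2$ is trivial, and weak wavepackets are not transported. Nevertheless, a slight detuning of $\beta$ produces weak solitons with a large displacement per cycle, directed according to the sign of the detuning. The admissible driving speed $\epsilon_M$ depends on that detuning. The same lattice then supports both (\ref{strong}) and (\ref{weak}). Since $\bv$ is locally constant in $N$, the two regimes cannot be joined by a continuous family of branches with a common positive margin.

A nonseparable example is a pair of identical square lattices twisted by an angle $\alpha_0+\kappa$, where $\cos\alpha_0$ and $\sin\alpha_0$ are rational. Let the rotated lattice slide with velocity ${\bm u}$, and let $O_\kappa$ be the rotation by $\kappa$. For the reciprocal vectors ${\bm G}$ shared at $\kappa=0$, the locking condition reads ${\bm G}\cdot\bv=O_\kappa{\bm G}\cdot(\bv-{\bm u})$. Hence
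\begin{equation}
\bv=(1-O_\kappa)^{-1}{\bm u}=\tfrac12{\bm u}+\tfrac12\cot(\kappa/2)\,\hat{\bm z}\times{\bm u}.
\end{equation}
This is the moir\'e velocity known from linear pumps~\cite{Fujimoto,Zhang}. By (IV) it is carried by a single stable soliton near every Pythagorean angle.

In conclusion, a 2D soliton that remains uniformly stable is pumped at an exactly quantized mean velocity, for arbitrary incommensurate periods in space and time. This answers the question of Ref.~\cite{Fu2D} for stable single-soliton transport. The quasi-linear and multi-soliton regimes are not covered, and we have not evaluated the thresholds in (II)--(IV). The dynamics after the stability margin closes, including a possible capture into a branch with another label, remains to be understood.

\bigskip
\begin{center}
{\large\bf Supplemental Material}
\end{center}

Below, $c$ and $C$ are positive constants, $V=U(K\br+\theta)$, and $\langle r\rangle=(1+r^2)^{1/2}$. The spaces $B$ and $B_0$ have the norms $\|\langle r\rangle u\|_{H^2}$ and $\|\langle r\rangle u\|$. Other auxiliary symbols are local to each section.

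\section*{S1. Compactness and continuation of stable solitons}

Fix $U$, $K$ and $N$. Let $\mathcal S$ be the set of solitons $z=(\theta,\psi)$ with $g>0$, where $\theta\in\mathbb T^m=\R^m/2\pi\Z^m$. The translation $(\theta,\psi)\mapsto(\theta+K\ba,\psi(\cdot+\ba))$ preserves $g$ and replaces $\bX$ by $\bX-\ba$. Let $\Sigma_\gamma\subset\mathcal S$ be the set where $g\ge\gamma$ and $\bX=0$.

\emph{The set $\Sigma_\gamma$ is compact in $\mathbb T^m\times B$.} For a bounded real Lipschitz function $f$, the equation $L_-\psi=0$ and the bound $g\ge\gamma$ give
\begin{equation}
\tfrac12\int|\nabla f|^2\psi^2=\langle f\psi,L_-f\psi\rangle\ge\gamma\int(f-f_{\rm av})^2\psi^2,\qquad f_{\rm av}=N^{-1}\!\int f\psi^2 .
\tag{S1}\label{S1}
\end{equation}
Such a Poincar\'e inequality implies localization~\cite{GM}. Applied to truncations of $x$ and $y$, it shows that $\bX$ exists and that each coordinate has variance at most $1/(2\gamma)$. Applied next to truncations of $x^2$ and $y^2$, it gives $\int r^4\psi^2\le C$ on $\Sigma_\gamma$.

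Differentiating the stationary equation gives $L_+\partial_j\psi=-(\partial_jV)\psi$. Since $\partial_j\psi\perp\psi$, we get $\gamma\|\partial_j\psi\|\le\sqrt N\sup|\partial_jV|$. This bounds $\psi$ in $H^1$. It therefore bounds $\mu N=\langle\psi,H_\theta\psi\rangle-\int\psi^4$, and then, by the equation, every Sobolev norm of $\psi$.

Any sequence in $\Sigma_\gamma$ thus has a subsequence along which $\theta$ and $\mu$ converge and $\psi$ converges in $H^2\cap B_0$. The equation upgrades this to convergence in $B$. Finally, $g$ is continuous, because the operators $L_\pm$ projected onto $\psi^\perp$ differ from $-\frac12\nabla^2$ by bounded operators that depend continuously on $z$. So the limit lies in $\Sigma_\gamma$.

\emph{Continuation.} For $g>0$ the maps
\begin{equation}
(u,\lambda)\mapsto\big(L_\pm u-\lambda\psi,\ \langle\psi,u\rangle\big)
\tag{S2}\label{S2}
\end{equation}
are invertible from $H^2\times\R$ to $L^2\times\R$. Conjugation by the weight $\langle\eta r\rangle$ changes them by $O(\eta)$ in norm, so they are also invertible from $B\times\R$ to $B_0\times\R$. The map with $L_+$ is the linearization of the stationary problem at fixed norm. By the implicit function theorem, each $z\in\mathcal S$ has a locally unique smooth continuation in $\theta$, and also in $U$ and $N$.

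Write $z+q$ for the continuation of $z$ along the segment from $\theta$ to $\theta+q$, $q\in\R^m$, when it exists. In particular, $z+K\ba$ is a translate of $z$. By compactness there is $\delta>0$ with the following properties, uniformly for $g(z)\ge\gamma$. The continuation exists on the convex slab ${\rm dist}(q,K\R^2)\le2\delta$, is smooth in $q$ and continuous in $z$, and obeys
\begin{equation}
\bX(z+q+K\ba)=\bX(z+q)-\ba,\qquad |\bX(z+q)-\bX(z)|\le C_0|q| .
\tag{S3}\label{S3}
\end{equation}
The points $z+q$ with $|q|<\delta$ form a neighborhood of $z$. Uniqueness gives $(z+q)+q'=z+(q+q')$ inside the slab. It also gives
\begin{equation}
(z+q)+e=(z+e)+q,\qquad |q|\le\delta ,
\tag{S4}\label{S4}
\end{equation}
for $e\in\R^m$ of any length, provided $g\ge\gamma$ on the segment from $z$ to $z+e$. Indeed, $t\mapsto(z+te)+q$ is then a continuous family of solitons starting at $z+q$.

\section*{S2. Proof of (I)}

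\emph{A minimal set.} Translate each soliton of the branch to $\bX=0$, take the limit points as $s\to\infty$, and add all their translates. The resulting set is nonempty, closed, and compact modulo translations, and $g\ge\gamma$ on it. By continuity it is invariant under $z\mapsto z+t\omega$ for small $t$ of either sign, hence for all $t$. By compactness it contains a minimal nonempty closed set $\Omega$ invariant under this flow and under translations. Every orbit of these transformations in $\Omega$ is dense in $\Omega$.

For $z\in\Omega$ put $A=\{p:\ |p|\le\delta,\ z+p\in\Omega\}$. By (\ref{S4}) this set is the same at all points of the orbit of $z$. By density and continuity it does not depend on $z\in\Omega$. Consequently $A$ is closed and symmetric, and it contains $p+p'$ whenever $p,p'\in A$ and $|p+p'|\le\delta$. The set
\[
G=\{e\in\R^m:\ te\in A\ \text{whenever}\ |te|\le\delta\}
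\]
is therefore a linear subspace. It contains $\omega$ and $K\R^2$, and it acts on $\Omega$.

Near the origin $A$ coincides with $G$, by the argument of Cartan's closed subgroup theorem. Otherwise, after subtracting projections on $G$, there would be nonzero $p_j\in A\cap G^\perp$ with $p_j\to0$ and $p_j/|p_j|\to e$. For $|t|<\delta$, suitable integer multiples of $p_j$ lie in $A$ and converge to $te$. Then $e\in G\cap G^\perp$, which is impossible. It follows that the $G$-orbits are open in $\Omega$. They are then also closed, and minimality gives $\Omega=z+G$.

\emph{The branch lies in $\Omega$.} Since $\Omega$ consists of translates of limit points, some point of the branch equals $z+p$ with $z\in\Omega$ and $|p|<\delta$. By (\ref{S4}) the whole branch lies in $\Omega+p$. This set is closed and translation invariant, so it contains $\Omega$. Thus $p\in A$ and $\Omega+p=\Omega$. From now on $z$ is the initial point of the branch.

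\emph{The integers.} Let $\Lambda=\{e\in G:\ z+e=z\}$. This is a subgroup of $2\pi\Z^m$, and $\Omega$ is homeomorphic to $G/\Lambda$. Let $G_0$ be the real span of $\Lambda$. Compactness of $\Omega$ modulo translations gives $G=G_0+K\R^2$. The function $l\mapsto\bX(z+l)$ is smooth on the torus $G_0/\Lambda$, hence bounded on $G_0$. By (\ref{S3}) it is unbounded on every line of $K\R^2$. Therefore $G=G_0\oplus K\R^2$.

There is thus a unique $\bv$ with $l=K\bv-\omega\in G_0$, and
\[
\bX(z-s\omega)=\bX(z+sl)+s\bv .
\]
The first term is the quasiperiodic function ${\bm\zeta}$. Let $\Gamma=\Z^m\cap G_0^\perp$. Each $n\in\Gamma$ satisfies $n\cdot(K\bv-\omega)=0$. To obtain (\ref{main}) with the stated bound, we need two vectors $n\in\Gamma$ of controlled length whose images $K^Tn$ are independent.

\emph{The bound.} For $z'\in\Omega$ let $\overline\bX(z')$ be the mean of $\bX(z'+l)$ over $l\in G_0/\Lambda$. It is invariant under $G_0$ and changes like $\bX$ under translations. By (\ref{S3}) and (\ref{S4}),
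\begin{equation}
|\overline\bX(z'+q)-\overline\bX(z')|\le C_0|q|\qquad\text{for } q\in A .
\tag{S5}\label{S5}
\end{equation}
Choose $0<\delta_1\le\delta$ with $(1+C_0\|K\|)\delta_1\le1$. Cover $\Sigma_\gamma$ by $J$ subsets, in each of which any two points differ by some $q$ with $|q|\le\delta_1$. Put $\rho=1/(J\|K\|)$ and fix $0<\eta<\frac12\min(\delta,1,\rho/C_0)$. Take a smooth $f\ge0$ on $\mathbb T^m$, supported within $\eta$ of the origin, with Fourier coefficients $\hat f_n\ge0$ and $\hat f_0=1$; the self-convolution of an even bump will do. Choose $R$ so that $\sum_{|n|>R}\hat f_n<1$. These choices depend only on $U$, $K$, $N$ and $\gamma$.

Suppose that a unit vector ${\bm e}\in\R^2$ satisfies $n\cdot K{\bm e}=0$ for all $n\in\Gamma$ with $|n|\le R$. The mean of $f(l-j\rho K{\bm e})$ over $G_0/\Lambda$ is
\[
\sum_{n\in\Gamma}\hat f_n\exp(-ij\rho\,n\cdot K{\bm e})\ge1-\sum_{|n|>R}\hat f_n>0 .
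\]
So for $j=0,\dots,J$ there are $l_j\in G_0$ with $l_j\equiv j\rho K{\bm e}+p_j$ modulo $2\pi\Z^m$ and $|p_j|\le\eta$.

Two of the points $z_j=z+l_j$ fall, after centering, in the same subset. Thus $z_j=z_i+q+K\ba$ with $i\ne j$ and $|q|\le\delta_1$. All $z_j$ have the same $\overline\bX$, so (\ref{S5}) gives $|\ba|\le C_0\delta_1$. The vectors $q+K\ba$ and $p_j-p_i+(j-i)\rho K{\bm e}$ are congruent modulo $2\pi\Z^m$ and have lengths at most 1 and 2. Hence they are equal, and
\[
z_i+(p_j-p_i)=z_j-(j-i)\rho K{\bm e}.
\]
Now (\ref{S5}) gives $\rho\le2C_0\eta$, a contradiction. So the vectors $K^Tn$ with $n\in\Gamma$, $|n|\le R$ span the plane, and two such $n$ form the rows of $\sn$.

\emph{Remaining claims.} The continuation in $U$ and $N$ is uniform on $\Sigma_\gamma$. A small variation therefore gives a pumpable branch whose c.m. stays at a bounded distance from $\bX(s)$, and $\bv$ is unchanged. Finally, there are only countably many subspaces $G_0$ spanned by integer vectors. Outside a countable union of proper subspaces, $\omega\in G$ thus forces $G=\R^m$. The soliton then continues to all phases within $\Omega$, and the splitting $\R^m=G_0\oplus K\R^2$ applies to every drive. \hfill$\square$

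\section*{S3. Proof of (II)}

Put $\tau=\epsilon t$, and let a dot denote $d/dt$. Weights are centered at $\bX$. By Sec.~S1, all $\tau$-derivatives of $\psi$ and $\mu$, and the inverses of (\ref{S2}), are bounded uniformly in $\tau\ge0$.

\emph{Approximate solution.} We construct $\Phi=\psi+\sum_{j=1}^p\epsilon^j(a_j+ib_j)$ and $\lambda=\mu+\sum_{j=1}^p\epsilon^j\lambda_j$, with real $a_j$, $b_j$, $\lambda_j$, so that the residual
\[
\mathcal F=i\dot\Phi-(H_\theta-\lambda-|\Phi|^2)\Phi
\]
is small. Suppose that after step $j-1$ we have $\mathcal F=\epsilon^j(f_1+if_2)+O(\epsilon^{j+1})$ and $\|\Phi\|^2=N+\epsilon^jd+O(\epsilon^{j+1})$. The identity ${\rm Im}\langle\Phi,\mathcal F\rangle=\frac\epsilon2\partial_\tau\|\Phi\|^2$ gives $f_2\perp\psi$. By (\ref{S2}) we can then solve, in $B$,
\[
L_+a_j-\lambda_j\psi=f_1,\qquad 2\langle\psi,a_j\rangle=-d,\qquad L_-b_j=f_2,\qquad b_j\perp\psi ,
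\]
which completes step $j$. After step $p$ we rescale $\Phi$ to have norm exactly $N$. Then $\|\mathcal F\|_B\le C\epsilon^{p+1}$. All corrections vanish at $t=0$, because all derivatives of $\sigma$ do. Also $a_1=0$, so the c.m. of $\Phi$ is $\bX+O(\epsilon^2)$.

\emph{Equation for the error.} Write $\Psi=e^{-i\vartheta}(\alpha\Phi+w)$ with real $\vartheta$, $\langle\Phi,w\rangle=0$ and $\alpha=(1-\|w\|^2/N)^{1/2}$. Then $w(0)=0$ and, while $w$ is small,
\[
i\dot w+i\dot\alpha\Phi+(\dot\vartheta-\lambda)(\alpha\Phi+w)=\mathcal Mw+O(\|w\|_{H^2}^2+\epsilon^{p+1}),
\]
where $\mathcal Mw=(H_\theta-\lambda-2|\Phi|^2)w-\Phi^2\bar w$. Remainders are measured in $H^2$, which is an algebra. The real part of the scalar product with $\Phi$, together with $\langle\Phi,\dot w\rangle=-\langle\dot\Phi,w\rangle$, gives $\dot\vartheta-\lambda=O(\|w\|_{H^2}+\epsilon^{p+1})$. Applying the projector $\Pi$ onto $\Phi^\perp$, we obtain
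\begin{equation}
i\dot w=\mathcal Lw+O(\|w\|_{H^2}^2+\epsilon^{p+1}),\qquad
\mathcal L=\Pi\mathcal M\Pi+\gamma(1-\Pi)+i[\dot\Pi,\Pi].
\tag{S6}\label{S6}
\end{equation}
The term $\gamma(1-\Pi)$ vanishes on $w$ and is added for positivity. The real-linear operator $\mathcal L$ is symmetric, and $\mathcal L\ge\gamma-C\epsilon$ by (\ref{margin}). For $W=(w,\bar w)$ the linear part of (\ref{S6}) becomes $i\dot W=DW$. Here $D=\sigma_3\mathsf L$, $\sigma_3={\rm diag}(1,-1)$, and $\mathsf L\ge\gamma/2$ is self-adjoint. The difference $\mathsf L+\frac12\nabla^2$ is bounded on $L^2$, together with all its $\tau$-derivatives.

\emph{An almost conserved norm.} For any $D=\sigma_3\mathsf L$ of this type with $\mathsf L\ge\gamma/4$, define
\[
S(D)=\frac1\pi\,{\rm p.v.}\!\int_{-\infty}^\infty(D-iy)^{-1}dy,\qquad (D-iy)^{-1}=(\mathsf L-iy\sigma_3)^{-1}\sigma_3 .
\]
The resolvent is bounded by $4/\gamma$. It differs from that of the self-adjoint operator $\sigma_3(1-\frac12\nabla^2)$ by $O(y^{-2})$ at large $|y|$. So $S$ is bounded on $L^2$ and depends smoothly on bounded perturbations of $D$. The operator $D$ is self-adjoint for the scalar product $\langle\cdot,\mathsf L\cdot\rangle$ on $H^1$, where $S$ is its sign. Hence $S^2=1$ and $[D,S]=0$. Adding the contributions of $y$ and $-y$ shows that $\sigma_3S$ is self-adjoint and nonnegative. Its inverse is $S\sigma_3$, so $c\le\sigma_3S\le C$.

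We use the superadiabatic iteration of linear theory~\cite{Nenciu,Joye}:
\[
D_0=D,\qquad S_k=S(D_k),\qquad D_{k+1}=D-\tfrac i2\dot S_kS_k .
\]
Since $S_k^\dagger=\sigma_3S_k\sigma_3$ and $\dot S_kS_k=-S_k\dot S_k$, each $\sigma_3D_k$ is self-adjoint. It exceeds $\gamma/4$ for small $\epsilon$. Each dot supplies a factor $\epsilon$, so by induction $D_{k+1}-D_k=O(\epsilon^{k+1})$ together with all $\tau$-derivatives. Direct substitution gives
\[
\dot S_k+i[D,S_k]=i[D_{k+1}-D_k,S_k]=O(\epsilon^{k+1}).
\]
Along the linear flow, $I=\langle W,\sigma_3S_MW\rangle$ therefore obeys $|\dot I|\le C\epsilon^{M+1}I$. So the linear propagator is uniformly bounded on $L^2$ for times up to $\epsilon^{-M}$. Since $i\partial_t(DW)=D(DW)+i\dot DW$, its norm on $H^2$ is at most $C\epsilon^{-M}$ on this interval.

\emph{Conclusion.} Duhamel's formula for (\ref{S6}) gives, for $t\le\epsilon^{-M}$,
\[
\|w(t)\|_{H^2}\le C\epsilon^{-2M}\Big(\epsilon^{p+1}+\sup_{t'\le t}\|w(t')\|^2_{H^2}\Big).
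\]
With $p=4M+1$, a continuity argument yields $\|w\|_{H^2}\le C\epsilon^{2M+2}$. This bound also continues the solution over the whole interval.

Finally, $\dot\cR=N^{-1}{\rm Im}\int\bar\Psi\nabla\Psi$. The c.m. of $\Phi$ obeys the same law with the extra term $2N^{-1}{\rm Im}\int(\br-\bX)\bar\Phi\mathcal F$. The two velocities thus differ by $O(\epsilon^{2M+2})$, and the two positions by $O(\epsilon^{M+2})$. This proves (\ref{dyn}). \hfill$\square$

\section*{S4. Proof of (III)}

Concentrated states at a fixed minimum, and their stability, are known~\cite{Floer,LinWei}. We follow that method in order to obtain a branch of fixed norm with a margin uniform in $s$.

Put $\ell_+=-\frac12\nabla^2+1-3Q^2$, $\ell_-=\ell_++2Q^2$ and $Zu=u+\by\cdot\nabla u$. We use the following facts~\cite{Weinstein,Kwong}. The kernel of $\ell_+$ is spanned by $\partial_1Q$ and $\partial_2Q$, and $\ell_+ZQ=-2Q$. On $Q^\perp$ one has $\ell_-\ge c$ and $\ell_+\ge0$. On the orthogonal complement of $Q$, $\partial_1Q$, $\partial_2Q$ and $ZQ$ one has $\ell_+\ge c$.

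\emph{Construction.} For small $h>0$ and $|\bb|\le1$, set $\mu=V(\br_0)-h^{-2}$, $\br=\br_0+h(\by+\bb)$ and $\psi=h^{-1}u(\by)$, with $u=Q+w$ and $w\perp\partial_jQ$. The stationary equation becomes
\begin{equation}
\ell_+w=-h^4W(Q+w)+3Qw^2+w^3,\qquad W(\by)=h^{-2}[V(\br)-V(\br_0)].
\tag{S7}\label{S7}
\end{equation}
Uniformly in $s$, we have $|W|\le C\min(h^{-2},\langle y\rangle^2)$ and $|\nabla W|\le C\min(h^{-1},\langle y\rangle)$. Project (\ref{S7}) off the kernel of $\ell_+$, and invert $\ell_+$ in the weighted spaces as in Sec.~S1. The contraction principle gives a unique small solution, with $\|w\|_B+\|\partial_\bb w\|_B\le Ch^4$.

Let $\mathsf H$ be the Hessian of $V$ at $\br_0$. The two remaining equations, divided by $h^4$, are
\[
0=\tfrac12\int Q^2\nabla W+O(h^4)=\tfrac12N_T\mathsf H\bb+O(h),
\]
with errors that are small in $C^1$ as functions of $\bb$. They have a unique root $\bb=O(h)$. The solution is continuous in $(h,s)$, and $\bX-\br_0=O(h^2)$.

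Put $m_2=\frac12\int(\by\cdot\mathsf H\by)Q^2$, so that $c\le m_2\le C$. Using $2\langle Q,w\rangle=-\langle ZQ,\ell_+w\rangle$, Eq.~(\ref{S7}), and the identity $\int fQ\,ZQ=-\frac12\int(\by\cdot\nabla f)Q^2$, we find
\begin{equation}
N=N_T-h^4\,[m_2+o(1)].
\tag{S8}\label{S8}
\end{equation}

\emph{Margin.} In the scaled variables $L_\pm=\ell_\pm+O(h^2)$ in operator norm, so $L_-\ge c$ on $u^\perp$. The vectors $e_1=\partial_1u$, $e_2=\partial_2u$ and $e_3=Zu$ lie in $u^\perp$. Differentiating the equation gives
\[
L_+e_j=-h^4(\partial_jW)u\quad(j=1,2),\qquad L_+e_3=-2u-h^4(2W+\by\cdot\nabla W)u .
\]
Integration by parts and parity show that the matrix $h^{-4}\langle e_i,L_+e_j\rangle$ tends uniformly to the positive block-diagonal matrix ${\rm diag}(\frac12N_T\mathsf H,\,4m_2)$. On the complement of the $e_j$ in $u^\perp$ we have $L_+\ge c$. The coupling between the two subspaces is $O(h^4)$, so its effect is $O(h^8)$. Hence $L_+\ge ch^4$ on $u^\perp$, which means $g\ge ch^2$ in the original units.

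\emph{Fixed norm.} At $s=0$, Eq.~(\ref{S8}) and continuity give an $h$ for each $N<N_T$ close to $N_T$. Continue this soliton in $s$ at fixed $N$, as in Sec.~S1. Its chemical potential defines $h(s)$, and by the uniqueness above it stays in the family just constructed. Equation~(\ref{S8}) keeps $h(s)$ between two constant multiples of $(N_T-N)^{1/4}$. The margin is therefore uniformly positive, and the continuation never stops. \hfill$\square$

\section*{S5. Proof of (IV)}

Reversing $\kappa$ if necessary, we take $\kappa>0$. Write $K_0=K(0)$.

\emph{The bottom of the spectrum.} The operator $-\frac12\nabla^2+U(K_0\br+\theta)$ is periodic. Its periodic ground state, normalized to mean square one, is $\chi(K_0\br+\theta)$ with $\chi$ smooth and positive on $\mathbb T^4$. Since $\sn$ maps $\Z^4$ onto $\Z^2$, phases with the same $\sn\theta$ modulo $2\pi$ differ by a translation. So the ground-state energy is a smooth function $E(\sn\theta)$ on $\mathbb T^2$. We claim that
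\begin{equation}
E(\phi)-E(0)\ge c\,{\rm dist}(\phi,2\pi\Z^2)^2 .
\tag{S9}\label{S9}
\end{equation}

Let $c_\bp$ be the Fourier coefficients of the ground state on the lattice generated by $\bk_j=\bk_j(0)$. Its energy is
\[
\sum_\bp\tfrac12p^2|c_\bp|^2-\sum_{j,\bp}a_j|c_\bp||c_{\bp+\bk_j}|\cos\delta_{j\bp},\qquad
\delta_{j\bp}=\theta_j+\arg c_\bp-\arg c_{\bp+\bk_j}.
\]
At $\theta=0$ the Perron-Frobenius theorem gives a unique ground state, with all $c_\bp>0$. Using $|c_\bp|$ as a trial state for $\theta=0$, we get
\[
E(\sn\theta)-E(0)\ge\sum_{j,\bp}a_j|c_\bp||c_{\bp+\bk_j}|(1-\cos\delta_{j\bp}).
\]
Each row $n$ of $\sn$ defines a closed path with steps $\pm\bk_j$. The signed sum of the $\delta_{j\bp}$ along it is $n\cdot\theta$ modulo $2\pi$. If $E(\sn\theta)=E(0)$, then $|c_\bp|$ is the positive ground state and all $\delta_{j\bp}$ vanish, so $\sn\theta\in2\pi\Z^2$. For $\theta$ near zero, the coefficients on the two paths are bounded away from zero, and the sum is at least $c|\sn\theta|^2$. These two facts prove (\ref{S9}).

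\emph{Wells.} We factor out the local ground state, as in Ref.~\cite{Allaire}. The function $\tilde\chi=\chi(K\br+\theta)$ satisfies
\[
H_\theta\tilde\chi=[E(\sn K\br+\sn\theta)+\kappa b]\,\tilde\chi ,
\]
where $b$ is a bounded smooth function of $K\br+\theta$ and $\kappa$. Put $\by=\sqrt\kappa\,\br$, $\psi=\sqrt{\kappa N}\,u(\by)$ and $u=\tilde\chi f$. Up to a constant and the factor $\kappa N$, the energy on the sphere $\|u\|=1$ is $\mathfrak q(u)-\frac N2\int|u|^4$, with
\[
\mathfrak q(u)=\int\tilde\chi^2\left[\tfrac12|\nabla f|^2+(W+b)|f|^2\right]d\by,\qquad W=\frac{E-E(0)}\kappa .
\]
We have $\sn K=\kappa\,\sn K'(0)+O(\kappa^2)$. By (\ref{S9}) the zeros of $W$, which we call wells, form a lattice with spacing of order $\kappa^{-1/2}$. Moreover $W\ge c\,d^2$, where $d$ is the distance to the nearest well. In the original coordinates the wells solve $\sn(K\br+\theta)\in2\pi\Z^2$, so they move with the velocity (\ref{main}).

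Consider a disk of fixed radius $2R$ centered at a well. There $W$ tends uniformly to a positive definite quadratic form $W_0$. The functions $\tilde\chi$ and $b$ differ by $O(\sqrt\kappa)$ from fixed periodic functions of $\by/\sqrt\kappa$, up to a shift by at most one period.

We use the homogenization theorem for eigenvalues~\cite{Kesavan,JKO}. For a uniformly elliptic form with rapidly oscillating periodic coefficients on a bounded domain, each Dirichlet eigenvalue converges to that of the form with the constant homogenized matrix and with averaged potential and weight. Here the limit is
\[
-\tfrac12\nabla\cdot\mathsf A\nabla+W_0+b_0 ,
\]
where the matrix $\mathsf A>0$ and the constant $b_0$ are the same for all wells and all $\theta$. The shifts are $O(\sqrt\kappa)$, so by domain monotonicity the convergence is uniform. As $R\to\infty$, the two lowest limiting eigenvalues tend to the oscillator levels $\varepsilon_0<\varepsilon_1$.

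Put $\Delta=(\varepsilon_1-\varepsilon_0)/2$ and $\eta=N^4$. Choose $R$ large and then $\kappa$ small, so that in every disk the lowest eigenvalue is within $\eta$ of $\varepsilon_0$, with a gap of at least $\Delta$ above it. Select one disk $\mathcal D$. Let $u_0\ge0$ be its normalized Dirichlet ground state, and set $\mathfrak h(u)=\mathfrak q(u)-(\varepsilon_0-2\eta)\|u\|^2$. Then
\begin{equation}
\mathfrak h\ge0,\qquad \mathfrak h(u_0)\le3\eta,\qquad
\mathfrak h(w)\ge\Delta\|w\|^2_{L^2(\mathcal D)}\quad\text{for } w\perp u_0 .
\tag{S10}\label{S10}
\end{equation}

The second inequality is immediate. For the others, take a smooth nonnegative partition $J_\infty^2+\sum_aJ_a^2=1$, with gradients $O(1/R)$, where $J_a$ is supported in the $a$th disk and equals one within $R$ of its center. For large $R$ the localization error $\frac12\sum|\nabla J|^2$ is below $\eta$, and hence
\[
\mathfrak h(w)\ge\sum_J\left[\mathfrak h(Jw)-\eta\|Jw\|^2\right].
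\]
Every disk contributes a nonnegative term. The exterior contributes at least $(cR^2-C)\|J_\infty w\|^2\ge2\Delta\|J_\infty w\|^2$. This proves $\mathfrak h\ge0$. The selected disk contributes at least $\Delta(\|J_0w\|^2-|\langle u_0,J_0w\rangle|^2)$. If $w\perp u_0$, then
\[
|\langle u_0,J_0w\rangle|=|\langle u_0,(1-J_0)w\rangle|\le\|J_\infty w\| .
\]
Adding the contributions proves the last inequality in (\ref{S10}).

\emph{The soliton.} From here on, constants do not depend on $N$, $R$, $\kappa$ or $\theta$. For $N<1$ define
\[
[w]_1^2=\mathfrak h(w)+\|w\|^2,\qquad [w]_N^2=\mathfrak h(w)+N\|w\|^2\ge N[w]_1^2 .
\]
The expression for $\mathfrak q$ shows that $[w]_1^2$ controls $\|w/\tilde\chi\|_{H^1}^2$ and $\int W|w|^2$. Thus $\|w\|_{L^p}\le C[w]_1$ for $2\le p\le8$. Also, the second moment of $u_0^2$ about the well is bounded, which implies $\int u_0^4\ge c$.

For complex $w\perp u_0$ let
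\[
u=(1-\|w\|^2)^{1/2}u_0+w,\qquad F(w)=\mathfrak h(u)-\tfrac N2\int|u|^4 .
\]
We work in the ball $[w]_N\le N^{3/4}$, where $[w]_1\le N^{1/4}$. In the norm $[\cdot]_1$, the second derivative of $\mathfrak h(u)-\mathfrak h(w)$ is $O(\sqrt\eta)$, by (\ref{S10}) and the Cauchy-Schwarz inequality for $\mathfrak h$. The third derivative of $\int|u|^4$ is bounded in the same norm. Hence, for $e\perp u_0$,
\[
\tfrac12F''(w)[e,e]\ge\mathfrak h(e)+N\|e\|^2\!\int u_0^4-3N\!\int u_0^2|e|^2-CN^{5/4}[e]_1^2 .
\]
The first two terms are at least $c[e]_N^2$, and the last is at most $CN^{1/4}[e]_N^2$ in size. By H\"older's inequality and (\ref{S10}),
\[
N\!\int u_0^2|e|^2\le N\|u_0\|^2_{L^8}\|e\|_{L^2(\mathcal D)}\|e\|_{L^4}\le CN^{1/2}[e]_N^2 .
\]
So for $N<N_0$ we have $F''[e,e]\ge c[e]_N^2$ throughout the ball. Similarly,
\[
|F'(0)e|\le2|\mathfrak h(u_0,e)|+2N\|u_0\|_{L^6}^3\|e\|_{L^2(\mathcal D)}\le CN[e]_N .
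\]
Therefore $F$ has a unique critical point in the ball. It is an interior minimum with $[w]_N\le CN$, and it is real by uniqueness. At this point the Hessian represents $L_+$ and $L_-$ on the complement of the soliton, so $g\ge c\kappa N$ in the original units.

As $\theta$ varies, let $\mathcal D$ move with its well. The local continuation of Sec.~S1 stays inside the ball, so it coincides with the critical point just found. The branch is thus continuous and pumpable. Most of its norm lies in $\mathcal D$, and its variance is bounded by (\ref{S1}). Hence $\bX$ stays at a bounded distance from the well, and the label is $\sn$. \hfill$\square$

\end{document}
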